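\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{assumptions}{Assumptions}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mT}{\mathbf{T}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wH}{\widetilde{\mathcal{H}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sign}{sign}

\title{Hypocoercivity of anisotropic Oseen equations with general drift:\\ classification and sharp decay rates}
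\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decay to equilibrium is studied for Oseen-type equations on the $d$-dimensional torus without viscosity in one direction. A necessary and sufficient condition for hypocoercivity is given for a class of divergence-free drifts that contains all $C^1$ fields and all bounded shear flows. In particular, every non-constant bounded shear flow yields exponential decay, as conjectured by Achleitner, Arnold and Mehrmann. For plane shear flows with critical points of finite order, the optimal decay rate of each Fourier mode is determined up to constants, for all viscosities and wave numbers.
\end{abstract}

\section{Introduction}

We study the long-time behavior of the anisotropic Oseen-type equations
\begin{equation}\label{oseen}
\begin{cases}
u_t=-(b\cdot\nabla)u-\nabla p+\nu\Delta_y u, & t>0,\\
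0=\diver u,
\end{cases}
\qquad (x,y)\in\T\times\T^{d-1},
\end{equation}
where $\T=\R/2\pi\mathbb Z$, $d\ge2$, $\nu>0$, and $b=b(x,y)$ is a given divergence-free drift. There is no viscosity in the $x$-direction. For $d=3$, this is the purely horizontal viscosity used in models of rotating fluids \cite{CDGG}. Fields that depend only on $x$ dissipate no energy, so they can decay only through the drift. Thus \eqref{oseen} is a problem of \emph{hypocoercivity} \cite{Vi} for a constrained evolution equation.

Achleitner, Arnold and Mehrmann \cite{AAM} analyzed \eqref{oseen} for $d=2$. They showed that a constant drift with $b_1\neq0$ is not hypocoercive, and they proved exponential decay for $b=(\sin y,0)$ by means of modal Lyapunov functionals. Their rate is the same for all $x$-modes $k\neq0$, and it is of order $\nu$ as $\nu\to0$. In \cite[\S4.2]{AAM} they conjectured that an analogous decay result holds for other non-constant profiles $b=(b_1(y),0)$. Later work on modal decompositions \cite{AAMN,RG} treats families $\mathbf R-\eta\mathbf J$ with fixed operators $\mathbf R,\mathbf J$. Equation \eqref{oseen} is not of this form, because the Leray projector changes with the mode, and for $x$-dependent drifts the modes do not decouple at all.

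More is known for equations without pressure. For a passive scalar in a shear flow with critical points of order at most $m$, the mode $k$ decays at the rate
\begin{equation}\label{rate}
\lambda_{\nu,k}:=\min\Big\{\nu^{\frac m{m+2}}|k|^{\frac2{m+2}},\ \frac{k^2}{\nu}\Big\}.
\end{equation}
For $\nu\ll|k|$ this was shown up to a logarithm in \cite{BCZ}; for the form \eqref{rate} see \cite{Wei} and \cite[Theorem 1.1]{CZG}. Geometric criteria for the exponential decay of degenerate kinetic equations were found in \cite{BS,HKL}. For passive vectors, flows with nearly anomalous dissipation were designed in \cite{Ku}.

In this paper we prove the conjecture of \cite{AAM} and go beyond it in two ways. First, we determine all hypocoercive drifts in a large class, in every dimension (Theorem~\ref{th:class}). Apart from the coercive case $b_1\equiv0$, the condition is that $b_1$ is not constant and that there is no section $\{x\}\times\T^{d-1}$ on which both $b_1$ and $\partial_xb_1$ vanish. Second, for plane shear flows we show that \eqref{rate} is the optimal modal rate also in the presence of the pressure (Theorem~\ref{th:shear}). For the profile $\sin y$, the modal rate improves from $\nu$ to $\sqrt{\nu|k|}$ when $\nu\le|k|$. The sharp rate of the full system is then exactly $\nu$ for small $\nu$, and it is asymptotic to $1/(4\nu)$ for large $\nu$.

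In \S\ref{s:hc} we recall the link between hypocoercivity and resolvent bounds. General drifts are treated in \S\ref{s:gen} and plane shear flows in \S\ref{s:shear}. The main estimate for \S\ref{s:shear} is proved in the Appendix.

\subsection*{Notation}
All tori carry the normalized Lebesgue measure, and $\|\cdot\|$ is the $L^2$-norm or the corresponding operator norm. The average in $y$ is written $\av{f}$. Vector fields are split into their $x$- and $y$-components as $u=(u_1,u_\perp)$. The Leray projector $\mP$ is regarded as a Fourier multiplier that fixes constants. We write $X\lesssim Y$ for an inequality up to a constant factor, and $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\section{Hypocoercivity and resolvent bounds}\label{s:hc}

Let $\mC$ be an m-accretive operator on a complex Hilbert space $\cH$, that is, $\mC$ is accretive and $\mathbf I+\mC$ is onto. Then $-\mC$ generates a contraction semigroup and $\ker\mC=\ker\mC^*$. Hence $\wH:=(\ker\mC)^\perp$ reduces $\mC$. As in \cite[\S4]{AAM}, we measure decay in the norm of $\cH$.

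\begin{definition}
The operator $\mC$ is \emph{hypocoercive} if there are $M\ge1$ and $\mu>0$ with
\begin{equation}\label{decay}
\|e^{-\mC t}u\|\le Me^{-\mu t}\|u\|\qquad\text{for all }u\in\wH,\ t\ge0 .
\end{equation}
The supremum $\mu_*$ of all such $\mu$ is the \emph{sharp rate}. Moreover, we set
\[
\Psi(\mC):=\inf\big\{\|(\mC-i\lambda)u\|\ :\ \lambda\in\R,\ u\in\cD(\mC)\cap\wH,\ \|u\|=1\big\}.
\]
\end{definition}

\begin{lemma}\label{l:wei}
Estimate \eqref{decay} holds with $M=e^{\pi/2}$ and $\mu=\Psi(\mC)$. Conversely, \eqref{decay} with $\mu>0$ implies $\mu\le M\,\Psi(\mC)$. In particular, $\mC$ is hypocoercive if and only if $\Psi(\mC)>0$.
\end{lemma}
\begin{proof}
The first statement is Wei's theorem \cite[Theorem 1.3]{Wei}, applied on $\wH$. The second follows from $(\mC-i\lambda)^{-1}=\int_0^\infty e^{i\lambda t}e^{-\mC t}\,dt$ on $\wH$.
\end{proof}

\section{Oseen-type equations with general drift}\label{s:gen}

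\begin{assumptions}\
\begin{enumerate}
\item[(A1)] $b\in L^\infty(\T^d;\R^d)$ and $\diver b=0$.
\item[(A2)] The map $x\mapsto b_1(x,\cdot)$ belongs to $C^1(\T;L^\infty(\T^{d-1}))$.
\end{enumerate}
\end{assumptions}
These hold for every divergence-free $C^1$ field and for every bounded shear flow $(b_1(y),0)$. By (A1), the average $\bar b:=\av{b_1}$ does not depend on $x$.

\begin{definition}
Let $Z:=\{z\in\T: b_1(z,\cdot)=0\}$. We call $z\in Z$ a \emph{degenerate zero} if also $\partial_xb_1(z,\cdot)=0$, and a \emph{simple zero} otherwise.
\end{definition}

We also use the open set $\Omega:=\{x: b_1(x,\cdot)\text{ is not constant}\}$. It is non-empty exactly if $b_1$ is not constant. If $\bar b\ne0$ then $Z=\emptyset$, and if $\bar b=0$ then $\Omega=\T\setminus Z$. For real $\varphi\in C^\infty(\T^{d-1})$ put $\beta_\varphi:=\av{\varphi b_1}\in C^1(\T)$. Then $x\in\Omega$ if and only if $\beta_\varphi(x)\neq0$ for some $\varphi$ with $\av\varphi=0$. Finally, $\me$ denotes the first unit vector of $\R^{d-1}$.

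\medskip\noindent{\bf Analytic framework:}
Let $\cH$ be the space of divergence-free fields in $L^2(\T^d;\mathbb C^d)$, and let $\cV:=\{u\in\cH:\nabla_yu\in L^2\}$ with its natural norm. The transport term is the bounded operator
\[
\mT:\cV\to H^{-1},\qquad \mT u:=\partial_x(b_1u)-(\partial_xb_1)u+(b_\perp\cdot\nabla_y)u ,
\]
which equals $(b\cdot\nabla)u$ for $u\in H^1$. With $p[u]:=(-\Delta)^{-1}\diver\mT u$, system \eqref{oseen} reads $u_t=-\mC u$, where
\[
\mC u:=\mP\mT u-\nu\Delta_yu=\mT u+\nabla p[u]-\nu\Delta_yu,\qquad \cD(\mC):=\{u\in\cV:\mC u\in L^2\}.
\]

\begin{proposition}\label{p:gen}
Assume (A1), (A2). Then:
\begin{enumerate}
\item[(1)] The map $u\mapsto p[u]$ is compact from $\cV$ to $L^2$.
\item[(2)] For $u\in\cD(\mC)$ and real $\zeta=\zeta(x)\in C^\infty(\T)$,
\begin{equation}\label{energy}
\Re\int\zeta\,\mC u\cdot\bar u=\nu\int\zeta|\nabla_yu|^2-\int\zeta'\Big(\tfrac12b_1|u|^2+\Re\big(p[u]\,\bar u_1\big)\Big).
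\end{equation}
\item[(3)] $\mC$ is m-accretive on $\cH$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $\partial_xu_1=-\diver_yu_\perp$, we have $\mT u=(0,\partial_x(b_1u_\perp))+h$ with $\|h\|\lesssim\|u\|_\cV$. Hence
\[
p[u]=(-\Delta)^{-1}\diver h+(-\Delta)^{-1}\partial_x\diver_y(b_1u_\perp),
\]
and the first term is compact. Let $\Pi_N$ be the projection onto the $y$-frequencies of modulus at most $N$. On $L^2$, the multiplier $(-\Delta)^{-1}\partial_x\diver_y$ is bounded, and its product with $\Pi_N$ is compact. By (A2) and Rellich's theorem, the set $\{b_1(x,\cdot)\phi: x\in\T,\ \|\phi\|_{H^1(\T^{d-1})}\le1\}$ is precompact in $L^2(\T^{d-1})$. Therefore $\|(\mathbf I-\Pi_N)(b_1u_\perp)\|\le\eta_N\|u\|_\cV$ with $\eta_N\to0$. So the second term is a norm limit of compact maps.

(2) Let $u^\eta$ denote the mollification of $u$ in $x$ only, so that $u^\eta\in H^1$. Since $b_1$ is Lipschitz in $x$, Friedrichs' commutator lemma gives $\partial_x(b_1u^\eta)-(\partial_x(b_1u))^\eta\to0$ in $L^2$. The other terms of $\mT u$ lie in $L^2$, so $\mT u^\eta-(\mT u)^\eta\to0$ in $L^2$. Now test $(\mC u)^\eta$ with $\zeta u^\eta$. By (A1), $\Re\int\zeta\,\mT u^\eta\cdot\bar u^\eta=-\frac12\int\zeta'b_1|u^\eta|^2$. Letting $\eta\to0$ gives \eqref{energy}.

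(3) Accretivity is \eqref{energy} with $\zeta=1$. Given $f\in\cH$ and $\eta>0$, the Lax--Milgram lemma yields $u_\eta\in\cH\cap H^1$ with $u_\eta+\mP\mT u_\eta-\nu\Delta_yu_\eta-\eta\partial_x^2u_\eta=f$. The quantities $\|u_\eta\|_\cV$ and $\sqrt\eta\,\|\partial_xu_\eta\|$ are bounded as $\eta\to0$. Any weak limit in $\cV$ solves $u+\mC u=f$.
\end{proof}

\noindent{\bf Undamped solutions:}
Constant fields always belong to $\ker\mC$. The next lemma describes the remaining undamped modes.

\begin{lemma}\label{l:ker}
Let $b_1$ be non-constant.
\begin{enumerate}
\item[(1)] $\mC$ has no eigenvalue in $i\R\setminus\{0\}$. Its kernel does not depend on $\nu$ and consists of fields $(\mathrm{const},v(x))$.
\item[(2)] Each component $w$ of such a $v$ is $C^1$ on $\Omega$, and $w'$ vanishes either everywhere or nowhere on $\Omega$.
\item[(3)] If there is no degenerate zero, then $Z$ is finite and $\dim\ker\mC<\infty$. In this case $\ker\mC$ consists of the constants if and only if $\#Z\le1$.
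\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\mC u=i\lambda u$ with $u\ne0$ and $\lambda\in\R$. By \eqref{energy}, $\nabla_yu=0$. So $\nu$ drops out of the equation, and $u=(u_1,v(x))$ with constant $u_1$. The first component reads $\partial_xp=i\lambda u_1$, which gives $\lambda u_1=0$ and $p=p(y)$. The other components and their $y$-average read
\begin{equation}\label{eig}
b_1v'+\nabla_yp(y)=i\lambda v,\qquad \bar b\,v'=i\lambda v .
\end{equation}
If $\lambda\ne0$, then $v=v_0e^{ikx}$ with $v_0\neq0$ and $k\ne0$. Then $(b_1-\bar b)e^{ikx}$ does not depend on $x$. As $b_1$ is real, this forces $b_1=\bar b$, a contradiction.

(2) For $\lambda=0$, \eqref{eig} shows that $\beta_\varphi w'$ is constant for each $\varphi$. Near any point of $\Omega$ some $\beta_\varphi$ does not vanish, so $w'$ is continuous on $\Omega$. If $w'$ has a zero in $\Omega$, then all these constants vanish, and $w'=0$ on $\Omega$.

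(3) If $\bar b\neq0$, then $v'=0$ by \eqref{eig}. Let $\bar b=0$. Simple zeros are isolated, so $Z$ is finite. By (2), $w$ is determined by one value of $w'$ and one value of $w$ on each component of $\Omega$. Hence $\dim\ker\mC<\infty$.

Since $\mC$ is real, we may take $w$ real. If $Z=\emptyset$, then $w'$ has a zero by periodicity, so $w$ is constant. If $Z=\{z\}$, choose $\varphi$ with $\beta_\varphi'(z)\neq0$. Then $\beta_\varphi$ changes sign while $\beta_\varphi w'$ is constant. So $w'$ has a zero on the connected set $\Omega$, and $w$ is constant again. If $\#Z\ge2$, the indicator function $w$ of an arc between two zeros gives $(0,w\me)\in\ker\mC$.
\end{proof}

\noindent{\bf Classification of hypocoercive drifts:}
We can now state the first main result.

\begin{theorem}\label{th:class}
Let $d\ge2$, $\nu>0$, and assume (A1), (A2). Then $\mC$ is hypocoercive if and only if one of the following holds:
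\begin{enumerate}
\item[(i)] $b_1\equiv0$;
\item[(ii)] $b_1$ is not constant and has no degenerate zero.
\end{enumerate}
In case (ii) there are $c_1,c_2>0$, depending only on $b$, such that
\begin{equation}\label{psi}
c_1\min\{\nu,\nu^{-1}\}\le\Psi(\mC)\le c_2\,\nu^{-1}\qquad\text{for all }\nu>0 .
\end{equation}
Consequently, if $u_\infty$ is the orthogonal projection of $u(0)\in\cH$ onto $\ker\mC$, then
\[
\|u(t)-u_\infty\|\le e^{\pi/2}\,e^{-c_1\min\{\nu,\nu^{-1}\}t}\,\|u(0)-u_\infty\|,\qquad t\ge0 .
\]
If $\#Z\le1$, then $u_\infty$ is the mean value of $u(0)$.
\end{theorem}

The proof argues by contradiction on approximate eigenvectors, as in \cite[\S3]{Wei}. It uses moments in the dissipative variable, which is a standard device in kinetic theory \cite{DMS}.

\begin{proof}
If $b_1\equiv0$, then $\ker\mC=\{u\in\cH:\nabla_yu=0\}$. So $\av u=0$ on $\wH$, and \eqref{energy} with Poincar\'e's inequality shows that $\mC$ is coercive there.

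In Steps 1--4 we assume (ii) and prove the lower bound in \eqref{psi}. If it fails, there is a sequence of triples $(\nu,\lambda,u)$ with $u\in\cD(\mC)\cap\wH$ and $\|u\|=1$, such that $f:=(\mC-i\lambda)u$ satisfies $\|f\|/\min\{\nu,\nu^{-1}\}\to0$. We omit the index, pass to subsequences freely, and write $o(1)$ for any sequence that tends to $0$ in $L^2$. By \eqref{energy}, $\nu\|\nabla_yu\|^2\le\|f\|$. Hence
\begin{equation}\label{small}
f=o(1),\qquad (1+\nu)\nabla_yu=o(1).
\end{equation}

\smallskip\noindent\underline{Step 1: Moment equations.}
Let $u_*\in\wH$ be the weak limit of $u$; then $\nabla_yu_*=0$. If $|\lambda|\to\infty$, we divide the equation by $\lambda$ and get $u_*=0$. If $\lambda\to\lambda_*$, then $\mP\mT u_*=i\lambda_*u_*$, and Lemma~\ref{l:ker}(1) gives $u_*=0$ as well. By Proposition~\ref{p:gen}(1), it follows that $p[u]=o(1)$.

The average $\av{u_1}$ is constant, and it vanishes because $u$ is orthogonal to the constants. Put $v:=\av{u_\perp}$ and $\tilde u:=u_\perp-v$. Then $u_1=o(1)$, $\tilde u=o(1)$, $v\rightharpoonup0$ and $\|v\|\to1$. Multiply the $\perp$-component of $(\mC-i\lambda)u=f$ by $\varphi(y)$ and average in $y$. In the viscous and pressure terms, move one $y$-derivative onto $\varphi$. With \eqref{small} this gives
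\begin{equation}\label{moment}
\beta_\varphi v'-i\lambda\av\varphi v=-\partial_x\av{\varphi b_1\tilde u}+\lambda\,o(1)+o(1).
\end{equation}
We shall deduce $\|v\|\to0$, which is the desired contradiction.

\smallskip\noindent\underline{Step 2: $v\to0$ in $L^2_{\rm loc}(\Omega)$.}
Call a sequence \emph{negligible} if it has the form $\partial_xo(1)+\lambda\,o(1)+o(1)$. The right-hand side of \eqref{moment} is negligible. So is $v$, because $v\to0$ in $H^{-1}(\T)$. Multiplication by a fixed $C^1$ function preserves this property.

Given $x_0\in\Omega$, choose $\varphi$ with $\av\varphi=0$ and $\beta_\varphi(x_0)\ne0$. Let $\zeta$ be a cut-off near $x_0$ with support in $\{\beta_\varphi\ne0\}$. Then \eqref{moment} shows that $\zeta v'$ is negligible. Next, \eqref{moment} for the test function $1$ shows that $\lambda\zeta v$ is negligible. Thus $\zeta v$, $(\zeta v)'$ and $\lambda\zeta v$ are all negligible. Take Fourier coefficients in $x$, add the three bounds, and divide by $1+|k|+|\lambda|$. This gives $\zeta v=o(1)$.

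\smallskip\noindent\underline{Step 3: The case $\bar b\neq0$.}
Choose $\eta\in C_c^\infty(\Omega)$ with mean value $1$, and a periodic $\zeta$ with $\zeta'=1-\eta$. By \eqref{energy}, \eqref{small} and Step 1, we have $\int\zeta'b_1|u|^2\to0$. Hence $\bar b\int(1-\eta)|v|^2\to0$. Together with Step 2, this yields $\|v\|\to0$.

\smallskip\noindent\underline{Step 4: The case $\bar b=0$.}
Here $\Omega=\T\setminus Z$, and it remains to exclude concentration at a simple zero, say at $x=0$. Let $\zeta$ be a cut-off that equals $1$ near $0$ and whose support contains no other zero. Regard $w:=\zeta v$ as a function on $\R$.

By Step 2, $\zeta'v=o(1)$, and $aw=o(1)$ for every continuous function $a$ with $a(0)=0$. With $\gamma_\varphi:=\beta_\varphi'(0)$ we obtain
\[
\beta_\varphi w=x\big(\gamma_\varphi w+o(1)\big),\qquad \beta_\varphi'w=\gamma_\varphi w+o(1).
\]
Also $\zeta\av{\varphi b_1\tilde u}=x\,o(1)$, since $|b_1|\lesssim|x|$. Multiplying \eqref{moment} by $\zeta$ therefore gives
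\[
\gamma_\varphi\big(\partial_x(xw)-w\big)-i\lambda\av\varphi w=\partial_x\big(x\,o(1)\big)+\lambda\,o(1)+o(1).
\]
On each half-line, substitute $\omega(s):=e^{s/2}w(\pm e^s)$. This is an isometry onto $L^2(\R)$, and it turns the equation into
\[
\gamma_\varphi\big(\partial_s-\tfrac12\big)\omega-i\lambda\av\varphi\omega=\partial_so(1)+\lambda\,o(1)+o(1).
\]
For $\varphi=1$ we have $\gamma_\varphi=0$. Since the zero is simple and $\av{\partial_xb_1}=0$, there is also a $\varphi$ with $\av\varphi=0$ and $\gamma_\varphi=1$. So both $\lambda\omega$ and $(\partial_s-\frac12)\omega$ are negligible. We take the Fourier transform in $s$ and use $|i\xi-\frac12|\ge\frac13(1+|\xi|)$. As in Step 2, we conclude $\omega=o(1)$. Hence $\|v\|\to0$, and the lower bound in \eqref{psi} is proved.

\smallskip\noindent\underline{Step 5: The upper bound in \eqref{psi}.}
Let $u_0:=(0,e^{ix}\me)$. It does not lie in $\ker\mC$, since otherwise $b_1e^{ix}$ would be independent of $x$ by \eqref{eig}. The field
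\[
F:=(\mC-i\bar b)u_0=i\mP\big((b_1-\bar b)u_0\big)
\]
satisfies $\av F=0$ and $\partial_xF\in L^2$. So $w:=\Delta_y^{-1}F$ lies in $\cH\cap H^1$, has $\av w=0$, and
\[
(\mC-i\bar b)(u_0+\nu^{-1}w)=\nu^{-1}(\mP\mT w-i\bar bw).
\]
Let $\mathbf Q$ be the orthogonal projection onto $\wH$. As $w$ is orthogonal to all $y$-independent fields, $\|\mathbf Q(u_0+\nu^{-1}w)\|\ge\|\mathbf Qu_0\|>0$. Since $\mathbf Q$ commutes with $\mC$, we get $\Psi(\mC)\le c_2/\nu$. The decay estimate and the last claim of the theorem follow from Lemmas~\ref{l:wei} and \ref{l:ker}.

\smallskip\noindent\underline{Step 6: Necessity.}
If $b_1$ is a non-zero constant, then $u_0$ is an eigenvector with eigenvalue $i\bar b\ne0$, so $\Psi(\mC)=0$.

Now let $b_1\not\equiv0$ have a degenerate zero $z$. Then $\bar b=0$ and $\Omega=\T\setminus Z\ne\emptyset$. We may assume $z\in\partial\Omega$: otherwise we replace $z$ by an end point of the component of $Z$ that contains it, which is degenerate by continuity. Choose $x_n\in\Omega$ with $x_n\to z$. Let $I_n\subset\Omega$ be the open interval between $x_n$ and a nearest point of $Z$. These intervals shrink to $z$, so
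\[
\sup_{x\in I_n}\|b_1(x,\cdot)\|_\infty\le|I_n|\,\eta_n,\qquad \eta_n:=\sup_{x\in I_n}\|\partial_xb_1(x,\cdot)\|_\infty\to0 .
\]
By Lemma~\ref{l:ker}(2), the $\me$-components of kernel elements span a space of dimension at most two on $I_n$. Hence some normalized combination $w_n$ of the first three Dirichlet eigenfunctions of $I_n$, extended by zero, satisfies $(0,w_n\me)\in\wH$. Since $\|w_n'\|\le3\pi/|I_n|$, we obtain
\[
\|\mC(0,w_n\me)\|\le\|b_1w_n'\|\le3\pi\eta_n\to0 .
\]
So $\Psi(\mC)=0$, and $\mC$ is not hypocoercive.
\end{proof}

\begin{remark}
(1) Every non-constant bounded shear flow satisfies (ii) with $Z=\emptyset$. This proves the conjecture of \cite{AAM}. For such flows $u=(\sin y_1,0)$ satisfies $\mC u=\nu u$. Thus $\Psi(\mC)\asymp\min\{\nu,\nu^{-1}\}$, and the lower bound in \eqref{psi} cannot be improved in general.

(2) If $b$ is Lipschitz, then $\diver\mT u=\diver((u\cdot\nabla)b)$. Hence the pressure decays as well: $\|\nabla(p[u(t)]-p[u_\infty])\|\le\|\nabla b\|_\infty\|u(t)-u_\infty\|$.
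\end{remark}

\begin{example}
The cellular flow $b=(\sin x\cos y,-\cos x\sin y)$ has two simple zeros, so it is hypocoercive. Its kernel is spanned by the constants, $(0,\sign\sin x)$ and $(0,\log|\tan\frac x2|)$. The last field is kept steady by the pressure $-\sin y$. In contrast, $b=((1-\cos x)\cos y,-\sin x\sin y)$ has a degenerate zero and is not hypocoercive. It becomes hypocoercive when any non-zero constant is added to $b_1$.
\end{example}

\section{Oseen-type equations with plane shear drift}\label{s:shear}

From now on $d=2$ and $b=(b_1(y),0)$, where $b_1\in L^\infty(\T)$ is not constant and has Fourier coefficients $\hat b_1(n)$. Primes denote $y$-derivatives.

\medskip\noindent{\bf Modal decomposition:}
The $x$-modes $e^{ikx}u(y)$ reduce $\mC$. On $\wH$, the mode $k=0$ consists of the mean-free fields $(u_1(y),0)$. These solve the heat equation, with propagator norm $e^{-\nu t}$. For $k\neq0$ we have
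\[
u\in\cH_k:=\{(\psi',-ik\psi):\psi\in H^1(\T)\},\qquad \mC_ku=-\nu u''+ik\mP_k(b_1u),\qquad\cD(\mC_k)=\cH_k\cap H^2,
\]
where $\mP_k$ is the orthogonal projection onto $\cH_k$. By complex conjugation it suffices to consider $k\ge1$. For $c\in\R$ and $u\in\cD(\mC_k)$ we put
\[
\eps:=\nu/k,\qquad W:=b_1-c,\qquad g:=k^{-1}(\mC_k-ikc)u .
\]
Then $\Psi(\mC_k)=k\inf_{c,u}\|g\|/\|u\|$, and
\begin{equation}\label{weak}
\eps\int u'\cdot\bar v'+i\int Wu\cdot\bar v=\int g\cdot\bar v\qquad\text{for all }v\in\cH_k\cap H^1 .
\end{equation}
The choice $v=u$ gives
\begin{equation}\label{basic}
\eps\|u'\|^2\le\|g\|\,\|u\|,\qquad \Big|\int W|u|^2\Big|\le\|g\|\,\|u\| .
\end{equation}

\noindent{\bf Decay of the modes:}
We begin with explicit bounds that need no regularity. Fix $N\ge1$ with $\hat b_1(N)\neq0$, and set $\kappa:=|\hat b_1(N)|/\sqrt{1+N^2}$ and $\sigma:=\|b_1-\bar b\|_\infty\ge\kappa$.

\begin{proposition}\label{p:bdd}
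For all $\nu>0$ and $k\neq0$,
\[
\frac{\kappa^2\nu}{4(4\sigma+N\nu/|k|)^2}\le\Psi(\mC_k)\le\frac{\sigma^2k^2}{\nu}.
\]
\end{proposition}
\begin{proof}
After a shift of $c$ we may assume $\bar b=0$. The fields $v_n:=e^{iny}(n,-k)/\sqrt{n^2+k^2}$, $n\in\mathbb Z$, form an orthonormal basis of $\cH_k$, and
\begin{equation}\label{couple}
\Big|\int Wv_0\cdot\bar v_n\Big|=\frac{k\,|\hat b_1(n)|}{\sqrt{n^2+k^2}}\qquad\text{for }n\neq0 .
\end{equation}
For $n=N$ this is at least $\kappa$. Let $\|u\|=1$, and write $u=\alpha v_0+\tilde u$ with $\tilde u\perp v_0$, so that $\|\tilde u\|\le\|u'\|$. We claim that
\[
\|g\|\ge\Gamma:=\frac{\kappa^2\eps}{4(4\sigma+N\eps)^2};\qquad\text{note that }\Gamma\le\frac\kappa{64}.
\]
If $|c|>2\sigma$, then $\|g\|\ge\sigma$ by \eqref{basic}. Otherwise, \eqref{weak} with $v=v_N$ gives $\kappa|\alpha|\le(3\sigma+N\eps)\|u'\|+\|g\|$. With $1\le|\alpha|+\|u'\|$ and \eqref{basic} we find
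\[
\kappa\le(4\sigma+N\eps)\sqrt{\|g\|/\eps}+\|g\| .
\]
This is impossible for $\|g\|<\Gamma$, and the lower bound follows.

For the upper bound, let $w\in\cH_k$ be the mean-free solution of $w''=i\mP_k(b_1v_0)$; it satisfies $\|w\|\le\sigma$. For $u=v_0+w/\eps$ and $c=0$ we have $\|u\|\ge1$ and $g=i\eps^{-1}\mP_k(b_1w)$. Hence $\|g\|\le\sigma^2/\eps$.
\end{proof}

\begin{remark}
The statement of \cite{AAM} on the hypocoercivity index extends as well. Let $b_1\in H^1(\T)$, so that $\mathbf J:=-ik\mP_kb_1$ preserves $\cH_k\cap H^1$. By \eqref{couple}, $\|(\mathbf Ju)'\|\ge\kappa|\alpha|-\|b_1\|_\infty\|u'\|$. Hence $\|u'\|^2+\|(\mathbf Ju)'\|^2\gtrsim\|u\|^2$. Since $v_0'=0$, each $\mC_k$ has index exactly $1$ in the sense of \cite[\S2]{AAM}.
\end{remark}

For $\nu\ll|k|$, smooth profiles give a much larger rate.

\begin{definition}
A profile $b_1\in C^m(\T)$ is \emph{of type $m$} if $|b_1'|+\dots+|b_1^{(m)}|>0$ everywhere, and $b_1',\dots,b_1^{(m-1)}$ have a common zero.
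\end{definition}
By periodicity $m\ge2$. Every non-constant real-analytic profile has a type, and $\sin y$ is of type $2$.

\begin{proposition}\label{p:sharp}
Let $b_1$ be of type $m$. Then there are $c_1,c_2>0$, depending only on $b_1$, such that
\[
c_1\lambda_{\nu,k}\le\Psi(\mC_k)\le c_2\lambda_{\nu,k}\qquad\text{for all }\nu>0,\ k\neq0,
\]
with $\lambda_{\nu,k}$ from \eqref{rate}.
\end{proposition}
\begin{proof}
Note that $\lambda_{\nu,k}=k\min\{\eps^{m/(m+2)},\eps^{-1}\}$. Let $\eps_0$ be as in Lemma~\ref{l:key} below. For $\eps\ge\eps_0$, both bounds follow from Proposition~\ref{p:bdd}. For $\eps\le\eps_0$, the lower bound is Lemma~\ref{l:key}.

For the upper bound, let $z$ be a common zero of $b_1',\dots,b_1^{(m-1)}$. Take $c=b_1(z)$, $\delta=\eps^{1/(m+2)}$ and $\psi(y)=\phi((y-z)/\delta)$ with a fixed $0\ne\phi\in C_c^\infty(-1,1)$. Then $\|u''\|\lesssim\delta^{-2}\|u\|$, and $|W|\lesssim\delta^m$ on the support of $u$. Hence $\|g\|\lesssim\delta^m\|u\|$.
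\end{proof}

\begin{lemma}\label{l:key}
Let $b_1$ be of type $m$. Then there are $\eps_0\in(0,1)$ and $c_0>0$ such that
\[
\|g\|\ge c_0\,\eps^{\frac m{m+2}}\|u\|\qquad\text{for all }0<\eps\le\eps_0,\ k\ge1,\ c\in\R,\ u\in\cD(\mC_k).
\]
\end{lemma}
The proof is given in the Appendix.

\medskip\noindent{\bf Decay of the full system:}
It remains to put the modes together. Here $\wH$ is the space of mean-free fields in $\cH$.

\begin{theorem}\label{th:shear}
Let $d=2$ and $b=(b_1(y),0)$ with a non-constant $b_1\in L^\infty(\T)$.
\begin{enumerate}
\item[(1)] Estimate \eqref{decay} holds with $M=e^{\pi/2}$ and $\mu=\kappa^2\nu/\big(4(4\sigma+N\nu)^2\big)$.
\item[(2)] As $\nu\to\infty$, the sharp rate satisfies
\[
\mu_*=\frac1\nu\sum_{n\neq0}\frac{|\hat b_1(n)|^2}{n^2(1+n^2)}+O(\nu^{-2}).
\]
\item[(3)] If $b_1$ is of type $m$, then for all $\nu>0$, $k\ne0$ and $t\ge0$,
\[
\|e^{-\mC_kt}\|\le e^{\pi/2}\,e^{-c_1\lambda_{\nu,k}t},
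\]
and every bound $\|e^{-\mC_kt}\|\le Me^{-\mu t}$ has $\mu\le c_2M\lambda_{\nu,k}$. Moreover, for all sufficiently small $\nu$ we have $\mu_*=\nu$, and
\[
\|e^{-\mC t}|_{\wH}\|=e^{-\nu t}\qquad\text{for }t\ge\frac{\pi}{c_1}\,\nu^{-\frac m{m+2}} .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The propagator norm on $\wH$ is the supremum of $e^{-\nu t}$ and the norms $\|e^{-\mC_kt}\|$, $k\ne0$. So (1) follows from Lemma~\ref{l:wei} and Proposition~\ref{p:bdd}.

(2) Fix $k$. On $\cH_k$, the operator $\nu^{-1}\mC_k$ is a perturbation of norm $O(\nu^{-1})$ of $-\partial_y^2$, which has the eigenpairs $(n^2,v_n)$. We apply second-order perturbation theory \cite[Chapters II, VII]{Ka} to the simple eigenvalue $0$ and use \eqref{couple}. For large $\nu$, it shows that $\mC_k$ has one eigenvalue
\[
ik\bar b+\frac{s_k}{\nu}+O(\nu^{-2}),\qquad s_k:=\sum_{n\ne0}\frac{k^4|\hat b_1(n)|^2}{n^2(n^2+k^2)} .
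\]
All other eigenvalues have real part at least $\nu/2$. The semigroup is analytic, so its sharp rate is the smallest real part of the spectrum. The numbers $s_k$ increase with $|k|$. Finally, by Proposition~\ref{p:bdd} there is $k_0$ such that $\Psi(\mC_k)\ge2s_1/\nu$ whenever $|k|\ge k_0$ and $\nu\ge k_0$. By Lemma~\ref{l:wei}, only the finitely many modes $|k|<k_0$ matter, and (2) follows.

(3) The modal statements follow from Lemma~\ref{l:wei} and Proposition~\ref{p:sharp}. For small $\nu$ we have $c_1\lambda_{\nu,k}\ge c_1\nu^{m/(m+2)}\ge2\nu$ for all $k\neq0$. Hence $\|e^{-\mC_kt}\|\le e^{-\nu t}$ in the stated range of $t$.
\end{proof}

\section{Conclusions}

Under (A1) and (A2), hypocoercivity of \eqref{oseen} is decided by the component of the drift in the inviscid direction. If this component does not vanish identically, the only obstructions are a constant $b_1$ and a degenerate zero. For plane shear flows of finite type, the pressure does not change the order of the modal decay rates. Two questions remain open here: an explicit value of $c_1$ in Theorem~\ref{th:class} for general drifts, and the optimal modal rates for shear flows in dimension $d\ge3$.

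\appendix
\section{Proof of Lemma \ref{l:key}}

In the scalar case one multiplies the resolvent equation by a smoothed sign of $W$, see \cite[\S2]{CZG}. To respect the constraint, we apply such a multiplier $\chi$ to the stream function instead. This creates the additional term $\int W\chi'\psi'\bar\psi$, which causes a logarithmic loss at simple zeros of $W$. We remove the loss with a weight that is a small negative power of a local Reynolds number.

\begin{proof}
Put $A:=\eps^{m/(m+2)}$. If $|c|\ge\|b_1\|_\infty+1$, the claim follows from \eqref{basic}. By compactness, it then suffices to prove it for $c$ near a fixed $c_*\in\R$ and for small $\eps$. Implicit constants depend only on $b_1$ and $c_*$. In particular, they do not depend on the parameters $\theta\in(0,\frac16]$ and $K\ge1$, which are fixed at the end; constants that depend on $\theta$ are written $C_\theta$. We shall use $|u|^2=|\psi'|^2+k^2|\psi|^2\ge|\psi'|^2+|\psi|^2$.

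\smallskip\noindent\underline{Step 1: Local scales.}
The level set $\{b_1=c_*\}$ is finite. Surround its points by disjoint intervals $I$ of a small fixed half-length $\rho$. Outside their interiors, $|W|\gtrsim1$ for $c$ near $c_*$. On one such interval we use the centered coordinate, $I=[-\rho,\rho]$. Let $n\in\{1,\dots,m\}$ be the order of the zero of $b_1-c_*$ at $0$. By Taylor's formula,
\[
|b_1-c_*|\asymp|y|^n,\qquad|b_1'|\asymp|y|^{n-1},\qquad|b_1''|\lesssim|y|^{\max\{n-2,0\}}\qquad\text{on }I.
\]
If $n=1$, let $r:=\rho$. If $n\ge2$, let $r:=L\big(|c-c_*|^{1/n}+\eps^{1/(n+2)}\big)$ with a large fixed $L$; here we may assume $r\le\rho/4$. Define
\[
J:=[-r,r],\qquad R:=r^{n+2}/\eps\ge1,\qquad \ell:=rR^{-1/3},\qquad a:=r^nR^{-1/3},
\]
so that $a=r^{n-1}\ell$ and $a\ell^2=\eps$. For $L$ large enough,
\begin{equation}\label{W}
|W|\asymp|y|^n\ \text{ and }\ |W|\ge2a\quad\text{on }I\setminus J,\qquad |W^{(j)}|\lesssim r^{n-j}\quad\text{on }J\quad(j=0,1,2).
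\end{equation}
Moreover,
\begin{equation}\label{sub}
|\{y\in J:|W|<s\}|\lesssim s\,r^{1-n}\qquad\text{for all }s\ge a .
\end{equation}
For $n=1$ this is clear from $|W'|\gtrsim1$. Let $n\ge2$. The bound is trivial if $s\gtrsim r^n$. This covers the case $|c-c_*|^{1/n}\le\eps^{1/(n+2)}$, in which $R\asymp1$. In the remaining case $|c-c_*|\asymp r^n$, and we may assume $s<|c-c_*|/2$. On the set in \eqref{sub} we then have $|y|\gtrsim r$, hence $|W'|\gtrsim r^{n-1}$. As $W$ is monotone on each side of $0$, \eqref{sub} follows.

\smallskip\noindent\underline{Step 2: The multiplier.}
On an interval $I$ with $n\ge2$, let $\zeta$ be the continuous piecewise linear function that vanishes outside $(r,\rho)$ and equals $1$ on $[2r,\rho/2]$. Set
\[
\omega(y):=\eps^\theta\exp\Big((n+2)\theta\int_{|y|}^\rho\frac{\zeta(t)}t\,dt\Big)\asymp\Big(\frac{\eps}{\max\{|y|,r\}^{n+2}}\Big)^\theta .
\]
On the rest of $\T$, set $\omega:=\eps^\theta$. Then $\omega\lesssim1$, and on each $J$ the weight is a constant $\omega_J\asymp R^{-\theta}$.

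Let $S$ be a smooth, odd, non-decreasing function with $S=1$ on $[1,\infty)$. Define $\chi:=\omega\,S(W/a)$ on each $I$, and $\chi:=\omega\sign W$ elsewhere. Then $\chi\in W^{2,\infty}(\T)$ and $\chi W\ge0$. We have $\chi W=\omega|W|$ outside the layers $\Lambda:=\{y\in J:|W|<a\}$, and $|\Lambda|\lesssim\ell$ by \eqref{sub}. Outside the intervals $I$ we have $\chi'=0$, and by \eqref{W},
\begin{equation}\label{chi}
|\chi'|\lesssim\frac{\omega_J}{\ell}\mathbf 1_\Lambda,\quad|\chi''|\lesssim\frac{\omega_J}{\ell^2}\mathbf 1_\Lambda\quad\text{on }J;\qquad
|\chi'|\lesssim\frac{\theta\omega}{|y|},\quad|\chi''|\lesssim\frac{\omega}{y^2}\quad\text{on }I\setminus J .
\end{equation}
We introduce
\[
\cE:=\int\omega|W||u|^2,\qquad \cG:=\eps\|u'\|^2+A^{-1}\|g\|^2,\qquad\cF:=\cE+\cG .
\]
In \eqref{weak}, take the field with stream function $\chi\psi$, namely $v=\chi u+(\chi'\psi,0)$. It satisfies $|v'-\chi u'|\le2|\chi'||u|+|\chi''||\psi|$. The imaginary part and the Cauchy--Schwarz inequality give
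\begin{equation}\label{mult}
\int\chi W|u|^2\le\int|W\chi'\psi'\psi|+C\,\cG^{1/2}\mathcal B^{1/2},
\end{equation}
where
\[
\mathcal B:=\eps\|\chi'u\|^2+\eps\|\chi''\psi\|^2+A\|\chi'\psi\|^2+A\|\chi u\|^2 .
\]

\smallskip\noindent\underline{Step 3: The $L^2$-norm of $u$.}
If $E\subset I$ has measure at most $h\le\rho$, then
\begin{equation}\label{poinc}
\int_I|u|^2\lesssim\int_{I\setminus E}|u|^2+h^2\|u'\|^2 .
\end{equation}
Indeed, split $I$ into intervals with lengths between $2h$ and $4h$. At least half of each lies outside $E$, and Poincar\'e's inequality applies.

We use this for $E:=\{y\in I:\omega|W|<K'\omega_Ja\}$ with $K':=KR^{\theta/3}$. For $n\ge2$, put $\gamma:=n-(n+2)\theta\ge\frac43$. Then
\begin{equation}\label{outer}
\omega|W|\asymp\eps^\theta|y|^\gamma\gtrsim\omega_Jr^{n-1}|y|\qquad\text{on }I\setminus J .
\end{equation}
Together with \eqref{sub}, this gives $|E|\lesssim K'\ell$ for every $n$. Also $K'\ell\le KrR^{-1/4}\lesssim K\eps^{1/(m+2)}$. So \eqref{poinc} applies with $h\asymp K'\ell$ once $\eps$ is small in terms of $K$. Using $a\ell^2=\eps$, we obtain
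\begin{equation}\label{tau}
\tau^2:=\omega_Ja\int_I|u|^2\lesssim R^{-\theta/3}\big(K^{-1}\cE+K^2\cG\big).
\end{equation}
The choice $K=1$ shows in particular that $\tau^2\lesssim\cF$.

Next we compare the weights with $A$. For $n\ge2$,
\[
\omega_Ja\asymp\eps^{\frac n{n+2}}R^{\frac n{n+2}-\frac13-\theta}\ge A .
\]
For $n=1$ we have $\omega_Ja\asymp\eps^{1/3+\theta}\ge A$. Outside the intervals $I$ we have $\omega|W|\gtrsim\eps^\theta\ge A$. Therefore
\begin{equation}\label{coer}
A\lesssim a\qquad\text{and}\qquad A\|u\|^2\lesssim\cF .
\end{equation}

\smallskip\noindent\underline{Step 4: The stream function.}
For $n\ge2$, integration by parts gives
\[
(\gamma-1)\int_r^\rho y^{\gamma-2}|\psi|^2+r^{\gamma-1}|\psi(r)|^2=\rho^{\gamma-1}|\psi(\rho)|^2-2\Re\int_r^\rho y^{\gamma-1}\psi'\bar\psi ,
\]
and likewise on $[-\rho,-r]$. We have $\gamma-1\ge\frac13$ and $|\psi(\rho)|^2\lesssim\int_{\rho/2}^\rho|u|^2$. Young's inequality and \eqref{outer} thus yield the Hardy inequality
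\begin{equation}\label{hardy}
\int_{I\setminus J}\omega|W|\frac{|\psi|^2}{y^2}+\omega_Jr^{n-1}|\psi(r)|^2\lesssim\cE .
\end{equation}
On $J$ we have $|W|\lesssim aR^{1/3}$. So \eqref{sub} and a dyadic decomposition give $\int_J(|W|+a)^{-1}\lesssim r^{1-n}\log(2R)$. By the Cauchy--Schwarz inequality,
\[
\omega_Jr^{n-1}\Big(\int_J|u|\Big)^2\lesssim\log(2R)\,(\cE+\tau^2).
\]
Now $\sup_J|\psi|\lesssim|\psi(r)|+\int_J|u|$, and for $n=1$ the term $|\psi(r)|$ can be omitted since $|J|\asymp1$. With \eqref{hardy} we conclude
\begin{equation}\label{Sigma}
\Sigma^2:=\omega_J\,\frac a\ell\,\sup_J|\psi|^2\lesssim\log(2R)\,\cF .
\end{equation}

\smallskip\noindent\underline{Step 5: Conclusion.}
We estimate the terms in \eqref{mult}. On $I\setminus J$ we have $A+\eps/y^2\lesssim|W|$. By \eqref{chi} and \eqref{hardy}, this region contributes at most $C\theta\cE$ to $\int|W\chi'\psi'\psi|$, and at most $C\cE$ to the first three terms of $\mathcal B$. On $J$ we use \eqref{chi}, $|\Lambda|\lesssim\ell$, $\eps=a\ell^2$ and $A\lesssim a$ to get
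\[
\int_J|W\chi'\psi'\psi|\lesssim\Sigma\tau,\qquad
\eps\int_J|\chi'u|^2\lesssim\tau^2,\qquad
\int_J\big(\eps|\chi''|^2+A|\chi'|^2\big)|\psi|^2\lesssim\omega_J\Sigma^2 .
\]
Also $A\|\chi u\|^2\lesssim\cF$ by \eqref{coer}. Since $R^{-\theta/3}\log(2R)\le C_\theta$, estimates \eqref{tau} and \eqref{Sigma} imply
\[
\mathcal B\le C_\theta\cF,\qquad \tau^2+\Sigma\tau\le C_\theta\big(K^{-1/2}\cF+K\,\cG^{1/2}\cF^{1/2}\big).
\]
Finally, $\cE\le\int\chi W|u|^2+\sum_I\tau^2$, because $|W|<a$ on the layers. Inserting these bounds into \eqref{mult} gives
\[
\cF\le\big(C\theta+C_\theta K^{-1/2}\big)\cF+C_\theta K\,\cG^{1/2}\cF^{1/2}.
\]
We first choose $\theta$ small and then $K$ large, so that the bracket is at most $\frac12$. Then we take $\eps$ as small as Step 3 requires. This yields $\cF\lesssim\cG$. By \eqref{coer} and \eqref{basic},
\[
A\|u\|^2\lesssim\|g\|\,\|u\|+A^{-1}\|g\|^2 ,
\]
and hence $A\|u\|\lesssim\|g\|$.
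\end{proof}

\end{document}
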